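\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\ze}{z_\eps}
\newcommand{\tme}{T_{\mathrm{max},\eps}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{C^{\sigma,\frac{\sigma}{2}}}
\newcommand{\Holtwo}{C^{2+\sigma,1+\frac{\sigma}{2}}}

\title{Can one differential inequality explain the smoothing of measures
in an attraction-repulsion chemotaxis system?}
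\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the attraction-repulsion Keller--Segel system
\[
\left\{
\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w),\\
\tau v_t &= \Delta v+\alpha u-\beta v,\\
\tau w_t &= \Delta w+\gamma u-\delta w
\end{aligned}
\right.
\]
with Neumann boundary conditions, Heihoff constructed global classical solutions from very
rough initial data in three scenarios: the two-dimensional system with $\tau=1$, and the two-
and three-dimensional systems with $\tau=0$. We give a short proof of his theorem that covers
all three at once. It rests on a single differential inequality for the sum of $\ln\io u^8$
and a multiple of the usual energy. At no extra cost, the proof admits arbitrary positive Radon
measures in three dimensions and, for $\tau=1$, initial signals in $W^{1,r}(\Omega)$ for every
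$r\in(1,2)$ as well as a small excess of attraction.
\\[0.5em]
\textbf{Keywords:} chemotaxis; attraction-repulsion; Radon measure; instantaneous smoothing\\
\textbf{MSC 2020:} 35Q92 (primary); 35A09; 35B45; 35B65; 35K55; 92C17
\end{abstract}

\section{Introduction}

Cells that follow a chemical of their own making can aggregate, and in models descending from
that of Keller and Segel \cite{KS} this may end in finite-time blow-up. A second, repelling
chemical works against aggregation. Models with both signals have been proposed for the motion
of microglia in Alzheimer's disease \cite{Luca} and for quorum sensing \cite{PH}. Their
prototype is
\begin{equation}\label{problem}
\left\{
\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w)
   &&\text{in }\Omega\times(0,\infty),\\
\tau v_t &= \Delta v+\alpha u-\beta v &&\text{in }\Omega\times(0,\infty),\\
\tau w_t &= \Delta w+\gamma u-\delta w &&\text{in }\Omega\times(0,\infty),\\
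\partial_\nu u&=\partial_\nu v=\partial_\nu w=0 &&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}
\right.
\end{equation}
where $u$ is the cell density, $v$ the attractant and $w$ the repellent. The parameter
$\tau\in\{0,1\}$ decides whether the signal equations are elliptic or parabolic, and the net
strength of repulsion is
\[
\zeta\defs\xi\gamma-\chi\alpha .
\]
We are interested in whether a population that is fully aggregated at $t=0$, for instance into
a Dirac mass, becomes smooth at once.

\paragraph{Prior work.}
For regular initial data and $\zeta>0$, global classical solutions are known to exist if
$\tau=0$ \cite{TW}, and if $\tau=1$ and the domain is two-dimensional \cite{LT}. The purely
repulsive parabolic system in two dimensions was treated earlier in \cite{CLM}. Initial data in
$L^2(\Omega)$ are considered in \cite{CSY} for the case of an elliptic third equation.

For rougher data, mild solutions of the attractive system starting from small measures go back
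to \cite{Biler}. Instantaneous smoothing has been proved for the one-dimensional Keller--Segel
system \cite{W19}, under logistic damping \cite{Lankeit}, for the parabolic-elliptic system
with one signal \cite{H20}, for signal consumption \cite{H23} and under flux limitation
\cite{Kohatsu}.

The work closest to ours is that of Heihoff \cite{H22}. His Theorem 1.1 provides global
classical solutions of \eqref{problem} in a smooth bounded domain $\Omega\subset\R^n$, starting
from a positive Radon measure $u_0$ of mass $m>0$, in each of the following scenarios:
\begin{itemize}
\item[(S1)] $\tau=1$, $n=2$, $\zeta\ge0$, and $0\le v_0,w_0\in W^{1,r}(\Omega)$ with
$r\in(\frac65,2)$;
\item[(S2)] $\tau=0$, $n=2$, and $\zeta\ge-C/m$ with a constant $C>0$ depending only on $\Omega$;
\item[(S3)] $\tau=0$, $n=3$, $\zeta\ge0$, and $u_0\in L^\kappa(\Omega)$ for some $\kappa\in(1,2)$.
\end{itemize}
His proof first establishes global existence for smooth data, in three cases and partly by
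appeal to \cite{LT,TW}. It then derives different a priori estimates for $\tau=1$ and $\tau=0$,
and it controls the taxis term near $t=0$ in four separate cases.

\paragraph{Main result.}
Our purpose is to replace these arguments by a single one. It proves the following statement,
which contains \cite[Theorem 1.1]{H22}.

\begin{theorem}\label{thm}
Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. There is $C_\Omega>0$,
depending only on $\Omega$, with the following property. Let $\chi,\xi\ge0$,
$\alpha,\beta,\gamma,\delta>0$, and let $u_0$ be a positive Radon measure on $\Ob$ with
$m\defs u_0(\Ob)>0$. Assume that
\begin{align}
&n=2,\quad \tau\in\{0,1\}\quad\text{and}\quad \zeta\ge-\frac{C_\Omega}{m},\qquad\text{or}
\tag{A}\label{A}\\
&n=3,\quad \tau=0\quad\text{and}\quad\zeta\ge0. \tag{B}\label{B}
\end{align}
If $\tau=1$, let also $v_0,w_0\in W^{1,r}(\Omega)$ be nonnegative, where $r\in(1,2)$. Then
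\eqref{problem} has a classical solution with nonnegative components
$u\in C^{2,1}(\Ob\times(0,\infty))$ and $v,w\in C^{2,\tau}(\Ob\times(0,\infty))$ such that, as
$t\searrow0$,
\begin{align}
&\io u(\cdot,t)\varphi\to\int_{\Ob}\varphi\dd u_0
  &&\text{for all }\varphi\in C^0(\Ob),\label{trace_u}\\
&v(\cdot,t)\to v_0\ \text{ and }\ w(\cdot,t)\to w_0
  &&\text{in }W^{1,r}(\Omega)\text{ if }\tau=1.\label{trace_vw}
\end{align}
\end{theorem}

Since $\Ob$ is compact, \eqref{trace_u} is convergence in the vague topology. Scenarios (S1)
and (S2) are special cases of \eqref{A}, and (S3) is a special case of \eqref{B}.

\paragraph{Approach.}
In Section \ref{sec2} we smooth the initial data, solve \eqref{problem} locally in time and
introduce the combined signal $z=\xi w-\chi v$.

Section \ref{sec3} contains the main idea. The growth of the \emph{logarithm} of $\io u^8$ is
bounded by a multiple of $1+\io|\Delta z|^2$, and $\io|\Delta z|^2$ is dissipated by the usual
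energy $\F$ for both values of $\tau$. A combination $Y$ of $\ln\io u^8$ and $\F$ therefore
satisfies
\[
Y'+D\le C,\qquad 1\le Y\le CD^b,\qquad \io u|\nabla z|\le CD^c
\qquad\text{with } b+c<1,
\]
where $D$ collects the dissipated terms. Dividing the first inequality by a power of $Y$
removes the initial value of $Y$. This gives both an $L^8$ bound for $u$ at positive times and
an integrable bound for the taxis term near $t=0$.

The exponent $8$ is large enough for the linear $L^p$ and Schauder estimates to apply directly
(Section \ref{sec4}). They yield global existence of the approximate solutions together with
their compactness. Thus we need no global existence theorem for \eqref{problem}, no separate
$L^\infty$ estimate and no H\"older theory for quasilinear equations. The initial data are
recovered in Section \ref{sec5}.

Several ingredients are due to others. The variable $z$ comes from \cite{TW}, and the energy
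$\F$ comes from \cite{CLM} and is also used in \cite{H22}. Turning diffusion and mass
conservation into superlinear damping is Nash's argument \cite{Nash}, which \cite{H20,H22}
employ for $\tau=0$. Division by a power of the functional is the device of Foias, Guillop\'e
and Temam \cite{FGT} for the Navier--Stokes equations. The approximation scheme, the cutoff in
time and the way of recovering the initial data follow \cite{H22}. What we add is the
functional $Y$ and the resulting common treatment of all scenarios. No result of \cite{H22} is
used.

\section{Smoothed initial data and local approximate solutions}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, set
$\|\phi\|_{W^{1,2}}^2\defs\|\phi\|_2^2+\|\nabla\phi\|_2^2$ and let
$\zeta_\pm\defs\max\{\pm\zeta,0\}$. Since $n\le3$, the Gagliardo--Nirenberg inequality provides
$L=L(\Omega)\ge1$ such that
\begin{equation}\label{GN}
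\|\phi\|_4^2\le L\,\|\phi\|_{W^{1,2}}^{n/2}\,\|\phi\|_2^{2-n/2}
\qquad\text{for all }\phi\in W^{1,2}(\Omega).
\end{equation}
We take
\[
C_\Omega\defs\frac1{5L^2}
\]
and assume the hypotheses of Theorem \ref{thm} from now on. Note that $\tau=1$ implies $n=2$.

The Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ preserves mass and has a smooth, symmetric,
nonnegative kernel $G$. It is strongly continuous on $C^0(\Ob)$. It is also strongly continuous
on $W^{1,r}(\Omega)$, because this space is the domain of $(1-\Delta)^{1/2}$ in $L^r(\Omega)$
\cite{Seeley}. For $p\in[1,\infty]$ and $t>0$ we have \cite[Lemma 1.3]{W10}
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_p\le C\big(1+t^{-\frac n2(1-\frac1p)}\big)\|f\|_1,\qquad
\|\nabla e^{t\Delta}f\|_p\le C\big(1+t^{-\frac12-\frac n2(1-\frac1p)}\big)\|f\|_1 .
\end{equation}

For $\eps\in(0,1)$ let $u_{0,\eps}\defs\int_{\Ob}G(\cdot,y,\eps)\dd u_0(y)$ and, if $\tau=1$,
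let $v_{0,\eps}\defs e^{\eps\Delta}v_0$ and $w_{0,\eps}\defs e^{\eps\Delta}w_0$. These functions
are smooth and nonnegative, $\io u_{0,\eps}=m$, and as $\eps\searrow0$,
\begin{equation}\label{data}
\io u_{0,\eps}\varphi=\int_{\Ob}e^{\eps\Delta}\varphi\dd u_0\to\int_{\Ob}\varphi\dd u_0
\quad\text{for }\varphi\in C^0(\Ob),\qquad
(v_{0,\eps},w_{0,\eps})\to(v_0,w_0)\quad\text{in }W^{1,r}(\Omega)^2 .
\end{equation}
The only result on \eqref{problem} that we quote is local existence for smooth data, which
holds regardless of the sign of $\zeta$.

\begin{lemma}[{\cite[Lemma 3.1]{TW}}]\label{lem:local}
For each $\eps\in(0,1)$ there are $\tme\in(0,\infty]$ and nonnegative functions
$\ue,\ve,\we\in C^0(\Ob\times[0,\tme))\cap C^{2,1}(\Ob\times(0,\tme))$ that solve
\eqref{problem} for $t\in(0,\tme)$ with the above initial data. If $\tme<\infty$, then
$\limsup_{t\nearrow\tme}\|\ue(\cdot,t)\|_\infty=\infty$.
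\end{lemma}

Integrating the first equation gives $\io\ue(\cdot,t)=m$, and the strong maximum principle with
Hopf's lemma gives $\ue>0$ in $\Ob\times(0,\tme)$. With
\[
\ze\defs\xi\we-\chi\ve\qquad\text{and}\qquad h_\eps\defs\xi\delta\we-\chi\beta\ve
\]
we have
\begin{equation}\label{reduced}
u_{\eps t}=\Delta\ue+\nabla\cdot(\ue\nabla\ze),\qquad
\tau z_{\eps t}=\Delta\ze+\zeta\ue-h_\eps,\qquad
\partial_\nu\ue=\partial_\nu\ze=0 .
\end{equation}

\medskip\noindent
\textbf{Convention.} Up to and including Lemma \ref{lem:holder}, we fix an arbitrary
$T\in(0,\infty)$ and consider all $\eps$ with $\tme\ge T$ and all $t\in(0,T)$. Constants may
depend on $T$, $\Omega$, the parameters and the initial data in Theorem \ref{thm}, but not on
$\eps$ or $t$. The value of $C$ may change from line to line.

\medskip
Mass conservation alone yields the following information on the signals.

\begin{lemma}\label{lem:signals}
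We have $\|h_\eps(\cdot,t)\|_2\le C$. If $\tau=1$, then moreover
\begin{equation}\label{v_trace}
\|\ve(\cdot,t)-e^{t(\Delta-\beta)}v_{0,\eps}\|_{W^{1,r}}\le Ct^{\frac1r-\frac12},\qquad
\|\ve(\cdot,t)\|_{W^{1,r}}\le C,\qquad
\|\ve(\cdot,t)\|_8\le Ct^{-\frac78},
\end{equation}
and the same holds for $\we$, with $\delta$ and $w_{0,\eps}$ in place of $\beta$ and $v_{0,\eps}$.
\end{lemma}

\begin{proof}
If $\tau=0$, then $\ve(\cdot,t)=\alpha\int_0^\infty e^{-\beta s}e^{s\Delta}\ue(\cdot,t)\dd s$.
By \eqref{heat}, $\|\ve(\cdot,t)\|_2\le C\int_0^\infty e^{-\beta s}(1+s^{-n/4})\dd s$, which is
finite. If $\tau=1$, then
\[
\ve(\cdot,t)=e^{t(\Delta-\beta)}v_{0,\eps}
+\alpha\int_0^te^{-\beta s}e^{s\Delta}\ue(\cdot,t-s)\dd s .
\]
By \eqref{heat} with $n=2$, the integrand is bounded by $Cs^{\frac1r-\frac32}$ in
$W^{1,r}(\Omega)$ and by $Cs^{-\frac78}$ in $L^8(\Omega)$, and both bounds are integrable at
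$s=0$. By \eqref{data} and \eqref{heat}, the first summand is bounded by $C$ in
$W^{1,r}(\Omega)$ and by $Ct^{-\frac78}$ in $L^8(\Omega)$. This proves \eqref{v_trace}, and an
$L^2$ bound for $\ve$ follows from $W^{1,r}(\Omega)\hookrightarrow L^2(\Omega)$. In both cases
the same argument applies to $\we$, so $h_\eps$ is bounded in $L^2(\Omega)$.
\end{proof}

\section{A priori estimates from one differential inequality}\label{sec3}

In this section we drop the index $\eps$. We define the functions of time
\begin{align*}
Q&\defs1+\frac{\io|\nabla(u^4)|^2}{\io u^8},
& D&\defs Q+\|\Delta z\|_2^2,\\
\F&\defs\zeta_+\io(u\ln u+1)+\frac\tau2\io|\nabla z|^2,
& Y&\defs c_0+\ln\io u^8+25L^2\F,
\end{align*}
where $c_0\defs1+|\ln(m^8|\Omega|^{-7})|$. Since $\F\ge0$ and $\io u^8\ge m^8|\Omega|^{-7}$,
\[
D\ge Q\ge1\qquad\text{and}\qquad Y\ge\max\Big\{1,\ \ln\io u^8\Big\}.
\]
All the norms of $u$ that we need are controlled by the quotient $Q$.

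\begin{lemma}\label{lem:Q}
We have
\begin{equation}\label{Q}
\|u^8\|_2\le LQ^{\frac n4}\io u^8\qquad\text{and}\qquad
\|u\|_p\le m\big(LQ^{\frac n4}\big)^{2-\frac2p}\quad\text{for all }p\in[1,8].
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is \eqref{GN} for $\phi=u^4$. With $M\defs LQ^{n/4}$ it reads
$\|u\|_{16}\le M^{1/8}\|u\|_8$. H\"older's inequality gives
$\|u\|_8^{15}\le m\|u\|_{16}^{14}\le mM^{7/4}\|u\|_8^{14}$, which is the second inequality for
$p=8$. The general case follows by interpolation with $\|u\|_1=m$.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:main}
There is a constant $K>0$ such that $Y'+D\le K$ on $(0,T)$.
\end{lemma}

\begin{proof}
Testing the first equation in \eqref{reduced} with $8u^7$ gives
\[
\ddt\io u^8+\frac72\io|\nabla(u^4)|^2=-7\io\nabla(u^8)\cdot\nabla z=7\io u^8\Delta z .
\]
In Scenario \eqref{A}, we use \eqref{Q} and Young's inequality to obtain
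\[
\frac{7\io u^8\Delta z}{\io u^8}\le7LQ^{\frac12}\|\Delta z\|_2\le\frac32Q+9L^2\|\Delta z\|_2^2 .
\]
In Scenario \eqref{B}, we have $\Delta z=h-\zeta u\le h$. By \eqref{Q} and Lemma
\ref{lem:signals}, the same quotient is then at most
$7LQ^{\frac34}\|h\|_2\le\frac32Q+C$. Dividing the above identity by $\io u^8$, we get in both
scenarios
\begin{equation}\label{log}
\ddt\ln\io u^8+2Q\le9L^2\|\Delta z\|_2^2+C .
\end{equation}

Next, \eqref{reduced} yields
\begin{align*}
\ddt\io u\ln u&=-\io\frac{|\nabla u|^2}{u}+\io u\Delta z\le\io u\Delta z,\\
\frac\tau2\ddt\io|\nabla z|^2&=-\io\tau z_t\Delta z=-\|\Delta z\|_2^2+\io(h-\zeta u)\Delta z .
\end{align*}
For $\tau=0$, all three expressions in the second line vanish. For $\tau=1$, the differentiation
is justified by $\|\nabla z(t)\|_2^2-\|\nabla z(s)\|_2^2=-\io(z(t)-z(s))\Delta(z(t)+z(s))$. Since
$\zeta_+-\zeta=\zeta_-$, we conclude that
\[
\F'\le-\|\Delta z\|_2^2+\io(\zeta_-u+h)\Delta z
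\le-\frac12\|\Delta z\|_2^2+\zeta_-^2\|u\|_2^2+\|h\|_2^2 .
\]
In Scenario \eqref{B} we have $\zeta_-=0$. In Scenario \eqref{A}, \eqref{Q} gives
$\zeta_-^2\|u\|_2^2\le\zeta_-^2m^2L^2Q\le C_\Omega^2L^2Q=Q/(25L^2)$. Hence, by Lemma
\ref{lem:signals},
\[
25L^2\F'+\frac{25}2L^2\|\Delta z\|_2^2\le Q+C .
\]
Adding this to \eqref{log} and recalling that $L\ge1$ proves the lemma.
\end{proof}

We now compare both $Y$ and the taxis term with the dissipation $D$.

\begin{lemma}\label{lem:compare}
There are exponents $b,c$, depending only on $n$, $\tau$ and $r$, such that
$0<b<\frac12<c<1-b$ and
\[
Y\le CD^b\qquad\text{and}\qquad\|u\nabla z\|_1\le CD^c .
\]
\end{lemma}

\begin{proof}
Let
\[
(b,q)\defs\Big(\frac15,\,6\Big)\ \text{ if }\tau=0,\qquad
(b,q)\defs\Big(1-\frac r2,\,\frac4{r-1}\Big)\ \text{ if }\tau=1,\qquad
c\defs\frac12+\frac n{2q}.
\]
Then $c\le\frac34<1-b$ in the first case and $c=\frac{r+1}4<\frac r2=1-b$ in the second. In both
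cases $q>2$ and $W^{1,2}(\Omega)\hookrightarrow L^q(\Omega)$. Elliptic regularity for the Neumann
problem, applied to $z$ minus its mean, gives $\|\nabla z\|_{W^{1,2}}\le C\|\Delta z\|_2$. Thus,
by \eqref{Q},
\[
\|u\nabla z\|_1\le\|u\|_{\frac q{q-1}}\|\nabla z\|_q\le CQ^{\frac n{2q}}\|\Delta z\|_2\le CD^c .
\]

Jensen's inequality gives $\io u\ln u\le m\ln(\|u\|_2^2/m)$. By \eqref{Q}, both $\io u\ln u$ and
$\ln\io u^8$ are therefore at most $C(1+\ln Q)\le CD^b$. If $\tau=0$, this proves $Y\le CD^b$. If
$\tau=1$, then $\|\nabla z\|_r\le C$ by Lemma \ref{lem:signals}, and the two-dimensional
Gagliardo--Nirenberg inequality bounds the remaining term of $Y$:
\[
\|\nabla z\|_2^2\le C\|\nabla z\|_{W^{1,2}}^{2-r}\|\nabla z\|_r^r
\le C\|\Delta z\|_2^{2-r}\le CD^b .\qedhere
\]
\end{proof}

The two estimates on which the rest of the paper depends follow by integration, with no
information on $Y$ at $t=0$.

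\begin{lemma}\label{lem:bounds}
There is $\theta\in(0,1)$ such that
\[
\|u(\cdot,t)\|_8\le e^{C/t}\qquad\text{and}\qquad
\int_0^t\|u(\cdot,s)\nabla z(\cdot,s)\|_1\dd s\le Ct^\theta .
\]
\end{lemma}

\begin{proof}
Fix $a\in(c,1-b)$ and let $\mu\defs\frac{1-a}b-1>0$. Lemma \ref{lem:compare} gives
$Y^{1+\mu}\le CD^{1-a}$. By Lemma \ref{lem:main} and $Y\ge1$,
\[
D^a\le C\frac{D}{Y^{1+\mu}}\le C\frac{K-Y'}{Y^{1+\mu}}\le C\Big(K+\frac1\mu(Y^{-\mu})'\Big).
\]
Since $0<Y^{-\mu}\le1$, integration over compact subintervals of $(0,T)$ shows that
\begin{equation}\label{Da}
\int_0^TD^a\le C .
\end{equation}
The second claim follows with $\theta\defs1-\frac ca$ from Lemma \ref{lem:compare} and H\"older's
inequality:
\[
\int_0^t\|u\nabla z\|_1\le C\int_0^tD^c\le Ct^{1-\frac ca}\Big(\int_0^TD^a\Big)^{\frac ca}
\le Ct^\theta .
\]
For the first claim, $Y'\le K$ and $b<a$ give $Y(t)\le Y(s)+KT\le CD(s)^a+KT$ for all
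$s\in(0,t)$. Averaging over $s$ and using \eqref{Da}, we obtain
$\ln\io u^8(\cdot,t)\le Y(t)\le C/t$.
\end{proof}

\section{Regularity for positive times and construction of a solution candidate}\label{sec4}

From here on only linear theory is needed, and we first state the estimates that we use. Let
$\sigma\defs\frac14$, $\Omega_s\defs\Omega\times(s,T)$ and $0<s<s'<T$. If
$f\in C^{2,1}(\Ob\times[s,T))$ solves
\[
f_t=\Delta f+B\cdot\nabla f+g\quad\text{in }\Omega_s,\qquad
\partial_\nu f=0\quad\text{on }\partial\Omega\times(s,T),
\]
then
\begin{align}
\|f\|_{W^{2,1}_p(\Omega_{s'})}&\le C\big(\|f\|_{L^p(\Omega_s)}+\|g\|_{L^p(\Omega_s)}\big)
\qquad\text{for }p\in\{4,8\},\label{Lp}\\
\|f\|_{\Holtwo(\Omega_{s'})}&\le C\big(\|f\|_{\Hol(\Omega_s)}+\|g\|_{\Hol(\Omega_s)}\big).
\label{Schauder}
\end{align}
The constants depend only on $\Omega$, $s$, $s'$, $T$ and a bound for $B$, in
$L^\infty(\Omega_s)$ for \eqref{Lp} and in $\Hol(\Omega_s)$ for \eqref{Schauder}. These are the
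classical estimates for zero initial data \cite[Chapter IV, \S9 and Theorem 5.3]{LSU}, applied
to $\rho f$, where $\rho=\rho(t)$ is smooth, vanishes near $s$ and equals $1$ on $[s',T]$.

By \cite[Lemma II.3.3]{LSU}, the $W^{2,1}_p$ norm of $f$ controls the $\Hol$ norm of $f$ if
$\sigma<2-\frac{n+2}p$, and that of $\nabla f$ if $\sigma<1-\frac{n+2}p$. Finally, for
$\lambda>0$ the Neumann resolvent is bounded as a map \cite{ADN}
\begin{equation}\label{elliptic}
(\lambda-\Delta)^{-1}\colon L^8(\Omega)\to W^{2,8}(\Omega)\hookrightarrow C^{1+\sigma}(\Ob)
\qquad\text{and}\qquad
(\lambda-\Delta)^{-1}\colon C^\sigma(\Ob)\to C^{2+\sigma}(\Ob).
\end{equation}

\begin{lemma}\label{lem:holder}
For each $s\in(0,T)$, the functions $\ue$ are bounded in $\Holtwo(\Omega_s)$, uniformly in
$\eps$. If $\tau=1$, the same is true of $\ve$ and $\we$.
\end{lemma}

\begin{proof}
We drop the index $\eps$. In this proof, ``bounded'' means bounded on $\Omega_s$ for every
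$s\in(0,T)$, uniformly in $\eps$. By Lemma \ref{lem:bounds}, $u$ is bounded in
$L^\infty_tL^8_x$. We alternate twice between the signal equations and
\begin{equation}\label{linear_u}
u_t=\Delta u+\nabla z\cdot\nabla u+u\Delta z .
\end{equation}

\emph{Step 1: $\nabla z$ is bounded in $L^\infty$, and $\Delta z$ in $L^8$.}
If $\tau=0$, this follows from \eqref{elliptic}. If $\tau=1$, then $v$ and $w$ are bounded in
$L^8$ by Lemma \ref{lem:signals}. Estimate \eqref{Lp}, with $B=0$ and $g=\alpha u-\beta v$ or
$g=\gamma u-\delta w$, bounds them in $W^{2,1}_8$. Since $n=2$, they and their gradients are then
bounded in $\Hol$.

\emph{Step 2: $u$ is bounded in $\Hol$.}
By Step 1, $u\Delta z$ is bounded in $L^4$. Applying \eqref{Lp} to \eqref{linear_u} bounds $u$
in $W^{2,1}_4$, which suffices because $\sigma<2-\frac{n+2}4$.

\emph{Step 3: $\nabla z$ and $\Delta z$ are bounded in $\Hol$.}
If $\tau=1$, then $\alpha u-\beta v$ and $\gamma u-\delta w$ are bounded in $\Hol$ by Steps 1
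and 2, so \eqref{Schauder} bounds $v$ and $w$ in $\Holtwo$. If $\tau=0$, we apply the first map
in \eqref{elliptic} to $u(\cdot,t)$ and to $u(\cdot,t)-u(\cdot,t')$. By Step 2, this bounds $v$,
$w$ and their gradients in $\Hol$, and hence also $\Delta z=h-\zeta u$.

\emph{Step 4.} By Steps 2 and 3, $\nabla z$ and $u\Delta z$ are bounded in $\Hol$. Applying
\eqref{Schauder} to \eqref{linear_u} bounds $u$ in $\Holtwo$.
\end{proof}

This one estimate gives both global existence and compactness.

\begin{lemma}\label{lem:limit}
We have $\tme=\infty$ for all $\eps\in(0,1)$. Along a sequence $\eps=\eps_j\searrow0$,
\[
\ue\to u\ \text{ in }C^{2,1}_{\mathrm{loc}}(\Ob\times(0,\infty))\qquad\text{and}\qquad
\ve\to v,\ \ \we\to w\ \text{ in }C^{2,\tau}_{\mathrm{loc}}(\Ob\times(0,\infty)),
\]
where $(u,v,w)$ is a nonnegative classical solution of \eqref{problem} with $\io u(\cdot,t)=m$
for all $t>0$.
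\end{lemma}

\begin{proof}
If $\tme$ were finite for some $\eps$, then Lemma \ref{lem:holder} with $T=\tme$ would bound
$\ue$ in $\Omega\times(T/2,T)$, contradicting Lemma \ref{lem:local}. So all preceding estimates
hold for every $T>0$ and every $\eps\in(0,1)$. The Arzel\`a--Ascoli theorem and a diagonal
argument give the convergence of $\ue$, and of $\ve$ and $\we$ if $\tau=1$. If $\tau=0$, then
$\ve=\alpha(\beta-\Delta)^{-1}\ue$ and $\we=\gamma(\delta-\Delta)^{-1}\ue$ converge in
$C^{2,0}_{\mathrm{loc}}(\Ob\times(0,\infty))$ by the second map in \eqref{elliptic}. The
equations, the boundary conditions, nonnegativity and the mass identity all pass to the limit.
\end{proof}

\section{Behavior at $t=0$}\label{sec5}

It remains to connect the limit to the initial data. We use the estimates of Sections
\ref{sec2} and \ref{sec3} with $T=1$.

\begin{lemma}\label{lem:trace}
The solution from Lemma \ref{lem:limit} satisfies \eqref{trace_u} and \eqref{trace_vw}.
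\end{lemma}

\begin{proof}
Let $\psi\in C^2(\Ob)$ satisfy $\partial_\nu\psi=0$ on $\partial\Omega$, and let $t\in(0,1)$. By
\eqref{reduced} and Lemma \ref{lem:bounds},
\[
\Big|\io\ue(\cdot,t)\psi-\io u_{0,\eps}\psi\Big|
=\Big|\int_0^t\io\big(\ue\Delta\psi-\ue\nabla\ze\cdot\nabla\psi\big)\Big|
\le m\|\Delta\psi\|_\infty t+C\|\nabla\psi\|_\infty t^\theta .
\]
Letting $\eps=\eps_j\searrow0$ and using \eqref{data}, we obtain the same bound for
$|\io u(\cdot,t)\psi-\int_{\Ob}\psi\dd u_0|$. Since $u(\cdot,t)$ and $u_0$ both have mass $m$,
every $\varphi\in C^0(\Ob)$ therefore satisfies
\[
\limsup_{t\searrow0}\Big|\io u(\cdot,t)\varphi-\int_{\Ob}\varphi\dd u_0\Big|
\le2m\|\varphi-\psi\|_\infty .
\]
Choosing $\psi=e^{s\Delta}\varphi$ and letting $s\searrow0$ proves \eqref{trace_u}.

If $\tau=1$, we let $\eps=\eps_j\searrow0$ in the first estimate of \eqref{v_trace}. By
\eqref{data} this gives
\[
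\|v(\cdot,t)-e^{t(\Delta-\beta)}v_0\|_{W^{1,r}}\le Ct^{\frac1r-\frac12}
\qquad\text{for all }t\in(0,1).
\]
As $r<2$ and the semigroup is strongly continuous on $W^{1,r}(\Omega)$, it follows that
$v(\cdot,t)\to v_0$ in $W^{1,r}(\Omega)$ as $t\searrow0$. The argument for $w$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The constant $C_\Omega=1/(5L^2)$ depends only on $\Omega$. Lemma \ref{lem:limit} provides a
nonnegative classical solution of the stated regularity, and by Lemma \ref{lem:trace} it attains
the initial data.
\end{proof}

\end{document}
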